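\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fm}{\mathfrak{m}}
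\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Stability conditions on singular curves]
{Stability conditions on reduced projective curves with arbitrary
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all numerical Bridgeland stability conditions on a connected
reduced projective curve are geometric if and only if no irreducible component
is a smooth rational curve. In that case the stability manifold is
$\CC\times\HH^{n}$, where $n$ is the number of components. In particular,
Macr\`i's theorem on smooth curves holds for every integral curve of positive
arithmetic genus. On such a curve, every bounded $t$-structure is a shifted
tilt of the standard one. There is no restriction on the singularities or on
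the characteristic. The main tool is a conductor inequality for torsion free
sheaves of higher rank.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the space $\Stab(C)$ of numerical stability
conditions \cite{Br} on the bounded derived category of coherent sheaves of a
singular projective curve $C$.

For smooth curves this space is known. Okada \cite{Ok} treated $\PP^{1}$. In
positive genus, Bridgeland \cite{Br} (genus one) and Macr\`i \cite{Ma} showed
that it is the orbit of slope stability under $\widetilde{\GL}{}^{+}(2,\RR)$.
The essential point is that every stability condition is \emph{geometric}: all
skyscraper sheaves are stable of the same phase. Fu, Li and Zhao \cite{FLZ}
extended this to smooth projective varieties with finite Albanese morphism, and
asked whether these are the only ones with this property; see also \cite{De}.

Much less is known for singular curves. Burban and Kreu{\ss}ler \cite{BK}
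determined $\Stab(C)$ for the nodal and the cuspidal cubic in characteristic
zero, and Karube \cite{Ka} described connected components of it for reducible
Kodaira curves. Stability conditions have been constructed on all projective
schemes \cite{LLL} and on categorical resolutions of reduced curves \cite{Vi},
but these constructions do not say whether others exist. To our knowledge, the
whole space $\Stab(C)$ has not been determined for any singular curve of
arithmetic genus at least two.

We decide exactly which reduced curves have only geometric stability
conditions, and we compute $\Stab(C)$ for all of them. The answer for a
connected reduced curve with $n$ components is shown in the following table.
\begin{center}
\begin{tabular}[t]{p{5.6cm}|p{5.8cm}}
curve & stability conditions\\ \hline
integral, arithmetic genus $\ge1$
 & all geometric,\newline $\Stab(C)\cong\widetilde{\GL}{}^{+}(2,\RR)$\\ \hline
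no component isomorphic to $\PP^{1}$
 & all geometric,\newline $\Stab(C)\cong\CC\times\HH^{n}$\\ \hline
a component isomorphic to $\PP^{1}$
 & non-geometric ones exist\\ \hline
\end{tabular}
\end{center}
The singularities need not be planar or Gorenstein, and in the first two rows
all components may be rational.

Section \ref{sec:background} contains the definitions and explains why the
known arguments do not apply to a general singular curve.

In Section \ref{sec:sheaves} we study torsion free sheaves. The classical
inequality $c\le2\delta$ between the conductor and the delta invariant of a
curve singularity is extended to arbitrary rank in Lemma \ref{lem:conductor}.
From it we obtain a criterion for the existence of a smooth rational component
(Proposition \ref{prop:rational}).

In Section \ref{sec:complexes} this criterion is applied to the extreme
cohomology sheaves of a complex. The outcome is that, in the absence of smooth
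rational components, no $t$-structure can break up a skyscraper sheaf (Theorem
\ref{thm:points}). A first consequence is the description of all bounded
$t$-structures on an integral curve of positive arithmetic genus (Theorem
\ref{thm:tstr}).

The statements in the table are proved in Section \ref{sec:stab} (Theorem
\ref{thm:main} and Corollary \ref{cor:integral}). For curves which do have a
smooth rational component, we construct a non-geometric stability condition
but do not determine the whole space.

\textbf{Notation.} The ground field $\kk$ is algebraically closed, of any
characteristic. A \emph{curve} is a reduced projective $\kk$-scheme of pure
dimension one. Throughout, $C$ is a connected curve with irreducible components
$C_{1},\dots,C_{n}$, and $\Db(C)$ is the bounded derived category of $\Coh(C)$.
Sheaves are coherent, $\kk(x)$ is the skyscraper sheaf of a closed point $x$,
and $\cH^{j}$ denotes cohomology sheaves. A sheaf is \emph{torsion} if its
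support is finite, and \emph{torsion free} if it has no non-zero torsion
subsheaf. A torsion free sheaf supported on a subcurve $Y$ is automatically an
$\cO_{Y}$-module. For any sheaf $F$ we write $F_{Y}$ for the quotient of
$F\otimes\cO_{Y}$ by its torsion. The rank at the generic point of the $i$-th
component is denoted $r_{i}$, and $\HH\subset\CC$ is the open upper half-plane.

\section{Background: stability conditions and smooth curves}
\label{sec:background}

\subsection{Definitions}

Let $v=(r_{1},\dots,r_{n},\chi)\colon\mathsf{K}(\Db(C))\to\Lambda=\ZZ^{n+1}$.
By Riemann--Roch, $\Lambda$ is the numerical Grothendieck group for the Euler
pairing with perfect complexes. A \emph{numerical stability condition}
$\sigma=(Z,\sP)$ consists of a homomorphism $Z\colon\Lambda\to\CC$ and full
additive subcategories $\sP(\varphi)\subset\Db(C)$, $\varphi\in\RR$, such that
\begin{enumerate}
\item $Z(E)\in\RR_{>0}\,e^{\ii\pi\varphi}$ for $0\ne E\in\sP(\varphi)$;
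\item $\sP(\varphi+1)=\sP(\varphi)[1]$;
\item $\Hom(\sP(\varphi),\sP(\psi))=0$ for $\varphi>\psi$;
\item every non-zero object has a finite Harder--Narasimhan filtration with
factors in categories $\sP(\varphi_{j})$, where
$\varphi_{1}>\varphi_{2}>\cdots$.
\end{enumerate}
We write $\Stab(C)$ for the space of those which are locally finite
\cite[Def.~5.7]{Br}. For these, each $\sP(\varphi)$ is an Abelian category of
finite length. Its simple objects are the \emph{stable} objects of phase
$\varphi$. The group $\widetilde{\GL}{}^{+}(2,\RR)$ acts on $\Stab(C)$, and its
subgroup $\CC$ acts by
$\lambda\cdot(Z,\sP)=(e^{-\ii\pi\lambda}Z,\ \sP(\,\cdot+\Re\lambda))$.

The \emph{support property} requires $\|v(E)\|\le c\,|Z(E)|$ for some constant
$c$ and all semi-stable $E$. It implies local finiteness. Near a stability
condition with this property, the map $\sigma\mapsto Z$ is a local
homeomorphism to $\Hom(\Lambda,\CC)$, see \cite{Br,Ba}. Our results hold
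whether or not the support property is included in the definition of
$\Stab(C)$.

A \emph{stability function} on the heart of a bounded $t$-structure is a
homomorphism $Z$ which sends its non-zero objects to $\HH\cup\RR_{<0}$. The
following criterion is standard.

\begin{lemma}\label{lem:HN}
Let $Z$ be a stability function on a Noetherian heart $\mathsf{A}$. Suppose
that the set $\Im Z(\mathsf{A})$ meets every bounded interval in a finite set.
Then there is a unique stability condition $(Z,\sP)$ with
$\sP(0,1]=\mathsf{A}$.
\end{lemma}

\begin{proof}
By \cite[Prop.~2.4 and 5.3]{Br} it suffices to exclude infinite chains of
quotients with strictly decreasing phases and infinite descending chains of
subobjects with strictly increasing phases. The former do not exist because
$\mathsf{A}$ is Noetherian. Along a descending chain, $\Im Z$ is eventually
constant. From then on $\Re Z$ increases, so the phase does not.
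\end{proof}

\subsection{Smooth curves}

Let $C$ be smooth of positive genus. Suppose that a sheaf $F$ sits in a
distinguished triangle $X\to F\to X'\xrightarrow{+}$ with $\Hom(X,X'[j])=0$ for
all $j\le0$. Gorodentsev, Kuleshov and Rudakov \cite[Lemma~7.2]{GKR} proved
that $X$ and $X'$ are then sheaves. Macr\`i deduced from this that skyscraper
sheaves and line bundles are stable for every $\sigma$, which determines
$\sigma$ up to the group action.

\subsection{Obstacles in the singular case}

The proof in \cite{GKR} splits $X$ and $X'$ into their cohomology sheaves and
uses Serre duality. On a singular curve, complexes do not split, and the usual
form of Serre duality needs one of the two objects to be perfect. For the
singular cubics, \cite[Section~5]{BK} shows that truncation triangles of
indecomposable semi-stable objects are trivial by comparing the extreme
Harder--Narasimhan factors of $X$ and $X'$. That argument relies on
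Fourier--Mukai transforms which exchange all slopes, and is specific to genus
one.

The method of \cite{FLZ} uses that an object invariant under tensoring with
$\operatorname{Pic}^{0}$ has finite support. This fails on a singular rational
curve, as the direct image of the structure sheaf of the normalisation shows.
Sheaves of this kind, with $H^{1}(\cEnd(G))=0$, are the main difficulty. We
deal with them by means of the torsion in their tensor products.

\section{Torsion free sheaves and conductors}\label{sec:sheaves}

In this section $Y$ is a curve, not necessarily connected. Its components are
$Y_{i}$, their geometric genera are $g_{i}$, and $\widetilde{\cO}$ is the
direct image of the structure sheaf of the normalisation. Since $H^{1}$ is
right exact on a curve and vanishes on torsion sheaves, we have
\begin{equation}\label{eq:generic}
F\to F'\text{ generically surjective},\quad H^{1}(F)=0
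\quad\Longrightarrow\quad H^{1}(F')=0.
\end{equation}

Let $G$ be a torsion free sheaf with support $Y$ and ranks $r_{i}\ge1$. Inside
the sheaf of its rational sections we have
\[
G^{c}\subset G\subset\widetilde{G}:=\widetilde{\cO}\cdot G,
\]
where $G^{c}$ is the largest $\widetilde{\cO}$-submodule of $G$. Both
inclusions have finite colength. The two outer sheaves come from vector bundles
on the normalisation, so they split into summands $G^{c}_{i}$ and
$\widetilde{G}_{i}$ supported on $Y_{i}$. We put
\[
\ell_{i}(G)=\dim_{\kk}\widetilde{G}_{i}/G^{c}_{i},\qquad
d(G)=\dim_{\kk}\cEnd_{\widetilde{\cO}}(\widetilde{G})/\cEnd(G).
\]
Riemann--Roch on the normalisation gives
\begin{equation}\label{eq:RR}
\chi(\cEnd(G))=\sum_{i}r_{i}^{2}(1-g_{i})-d(G).
\end{equation}

At a closed point $s\in Y$ we use the following notation. The local ring is
$(R,\fm)$, and $S=\widetilde{\cO}_{s}=\prod S_{i}$ is its normalisation. Each
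$S_{i}$ is a semi-local principal ideal domain with residue fields $\kk$. The
stalks of $G^{c}\subset G\subset\widetilde{G}$ are $M^{c}\subset M\subset L$,
and
\[
B=\End_{S}(L),\qquad A=\End_{R}(M)=\{b\in B\mid bM\subset M\}.
\]
Let $h=\dim_{\kk}L/M$, and let $\gamma_{1},\dots,\gamma_{h}$ be a basis of the
space of $\kk$-linear forms on $L$ which vanish on $M$. They belong to the
$S$-module $Q=\Hom_{\kk}(L/M^{c},\kk)$. We need two observations.

\smallskip
(a) \emph{The $S$-module $Q$ is generated by $\gamma_{1},\dots,\gamma_{h}$, and
it is isomorphic to $L/M^{c}$.} Indeed, the common kernel of the forms
$f\gamma_{j}$, $f\in S$, is $\{u\in L\mid Su\subset M\}=M^{c}$, so these forms
span $Q$. The isomorphism exists because $L/M^{c}$ is a direct sum of modules
$S/\fn^{e}$ with $\fn$ maximal, and these are self-dual.

\smallskip
(b) \emph{Suppose that for each maximal ideal $\fn\subset S$ a non-empty
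Zariski open subset of $(L/\fn L)^{N}$ is given. Then some element of $M^{N}$
maps into all of them.} Indeed, $M\to L/\fn L$ is surjective because $SM=L$ and
$S/\fn=\kk$. So the image of $M^{N}$ in $\bigoplus_{\fn}(L/\fn L)^{N}$ is a
finite-dimensional vector space on which we impose finitely many non-empty open
conditions.

\smallskip
For $G=\cO_{Y}$, the next lemma is the classical inequality $c\le2\delta$, see
\cite[Ch.~IV]{Se}.

\begin{lemma}\label{lem:conductor}
We have $2\,d(G)\ge\sum_{i}r_{i}\,\ell_{i}(G)$.
\end{lemma}

\begin{proof}
Both sides are sums of local terms, so we work at a point $s$. For
$v_{1},\dots,v_{h}\in M$ consider the $S$-linear map
\[
\psi\colon\Hom_{S}(L,S)\to Q,\qquad \psi(\xi)=\sum_{j}\xi(v_{j})\gamma_{j}.
\]
Its reduction modulo $\fn$ is the linear map $(L/\fn L)^{*}\to Q/\fn Q$ given
by the tensor $\sum\bar{v}_{j}\otimes\bar{\gamma}_{j}$. By (a), every linear
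map arises in this way from suitable $\bar{v}_{j}\in L/\fn L$, and
$\dim Q/\fn Q\le\dim L/\fn L$. Hence surjectivity modulo $\fn$ is a non-empty
open condition. By (b) and Nakayama's lemma we can choose the $v_{j}$ so that
$\psi$ is surjective.

Define a linear form $\tau$ on $B$ and a linear map
$\beta\colon B\to\Hom_{\kk}(B,\kk)$ by
\[
\tau(b)=\sum_{j}\gamma_{j}(bv_{j}),\qquad \beta(a)(b)=\tau(ab).
\]
The form $\tau$ vanishes on $A$. As $A$ is a subalgebra, $\beta(A)$ lies in
$\Hom_{\kk}(B/A,\kk)$. Therefore
\[
\rk\beta\le\dim\beta(A)+\dim B/A\le2\dim B/A.
\]

Now let $\beta(a)=0$. For $w\in L$ and $\xi\in\Hom_{S}(L,S)$, let $b\in B$ be
the map $u\mapsto\xi(u)w$. Then
\[
0=\tau(ab)=\sum_{j}\gamma_{j}\bigl(\xi(v_{j})\,aw\bigr)=\psi(\xi)(aw).
\]
Since $\psi$ is surjective, $aw\in M^{c}$. Thus
$\ker\beta\subset\Hom_{S}(L,M^{c})$. As $L$ is projective over $S$, we obtain
\[
\rk\beta\ge\dim\Hom_{S}(L,L/M^{c})=\sum_{i}r_{i}\dim L_{i}/M^{c}_{i}.
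\]
The two estimates for $\rk\beta$ prove the claim.
\end{proof}

\begin{lemma}\label{lem:summand}
Suppose that $Y$ is integral and $H^{1}(\cEnd(G))=0$. Then, at every point $s$,
some member $w$ of some $S$-basis of $L$ satisfies $Sw\subset M$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $G$. By (b), there is an $S$-basis of $L$ consisting of
elements of $M$. Evaluation on this basis identifies $B$ with $L^{r}$ and maps
$A$ into $M^{r}$. Hence $d(G)\ge\dim B/A\ge rh$, and \eqref{eq:RR} gives
\[
1\le h^{0}(\cEnd(G))=\chi(\cEnd(G))\le r^{2}-rh.
\]
So $h<r$. By (a), the $S$-module $L/M^{c}$ is generated by fewer than $r$
elements. The elementary divisor theorem now provides a basis of $L$ with one
member in $M^{c}$.
\end{proof}

That torsion freeness of a tensor product imposes strong conditions on the
factors is a familiar principle, see \cite{HW}. We need the following instance.

\begin{lemma}\label{lem:deep}
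Let $G$ and $G'$ be torsion free sheaves with support $Y$. Suppose that
$G\otimes G'$ is torsion free and $H^{1}(\cEnd(G'))=0$. If the component
$Y_{i}$ is a singular curve, then $\ell_{i}(G)\ge2\,r_{i}(G)$.
\end{lemma}

\begin{proof}
Let $s$ be a singular point of $Y_{i}$. Then $\dim S_{i}/\fm S_{i}\ge2$, since
otherwise Nakayama's lemma would give $S_{i}=\cO_{Y_{i},s}$. Choose
$f\in S_{i}$ such that $1$ and $f$ are linearly independent modulo $\fm S_{i}$.

Put $H=G'_{Y_{i}}$. The natural map $\cEnd(G')\to\cEnd(H)$ is generically
surjective, so $H^{1}(\cEnd(H))=0$ by \eqref{eq:generic}. By Lemma
\ref{lem:summand}, there is a member $w$ of an $S_{i}$-basis of
$\widetilde{H}_{s}$ such that $w$ and $fw$ lie in $H_{s}$. These two elements
are linearly independent modulo $\fm\widetilde{H}_{s}$. Lift them to elements
$w_{0}$ and $w_{1}$ of $M'=G'_{s}$. The lifts are linearly independent in
$M'/\fm M'$.

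Let $u\in M^{c}_{i}$. Then $fu\in M$, and we can form
\[
fu\otimes w_{0}-u\otimes w_{1}\in M\otimes_{R}M'.
\]
This element vanishes at the generic point of $Y_{i}$, where $w_{1}=fw_{0}$. It
also vanishes at the other generic points, where $u$ and $fu$ are zero. So it
is a torsion element, and therefore zero. Reducing modulo $\fm$, we get
\[
\overline{fu}\otimes\bar{w}_{0}=\bar{u}\otimes\bar{w}_{1}
\quad\text{in}\quad M/\fm M\otimes_{\kk}M'/\fm M'.
\]
The independence of $\bar{w}_{0}$ and $\bar{w}_{1}$ forces $u\in\fm M$. Hence
$M^{c}_{i}\subset\fm L_{i}$, and
\[
\ell_{i}(G)\ge\dim L_{i}/\fm L_{i}\ge2\,r_{i}(G).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rational}
Let $G$ and $G'$ be torsion free sheaves with support $Y\ne\emptyset$. If
$G\otimes G'$ is torsion free and
\[
H^{1}(\cEnd(G))=H^{1}(\cEnd(G'))=0,
\]
then some component of $Y$ is isomorphic to $\PP^{1}$.
\end{proposition}

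\begin{proof}
From \eqref{eq:RR} and Lemma \ref{lem:conductor} we obtain
\[
1\le\chi(\cEnd(G))\le
\sum_{i}r_{i}\Bigl(r_{i}(1-g_{i})-\tfrac12\ell_{i}(G)\Bigr).
\]
So there is an index $i$ with $g_{i}=0$ and $\ell_{i}(G)<2r_{i}$. By Lemma
\ref{lem:deep}, the curve $Y_{i}$ is smooth.
\end{proof}

\section{Skyscraper sheaves and $t$-structures}\label{sec:complexes}

The aim of this section is to show that a non-trivial truncation triangle of a
skyscraper sheaf produces a pair $G,G'$ as in Proposition \ref{prop:rational}.

The curve $C$ is Cohen--Macaulay. Let $\omega$ be its dualising sheaf and put
$E^{\dagger}=\boldsymbol{R}\mathcal{H}om(E,\omega)$. This is an involutive
anti-equivalence of $\Db(C)$ which preserves supports, and
$\kk(x)^{\dagger}\cong\kk(x)[-1]$. For $E\in\Db(C)$ and a closed point
$x\in\Supp E$ we define
\[
a_{x}(E)=\max\{j\mid\cH^{j}(E)_{x}\ne0\},\qquad
b_{x}(E)=-a_{x}(E^{\dagger}).
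\]

\begin{lemma}\label{lem:ab}
Let $x\in\Supp E$.
\begin{enumerate}
\item The least $j$ with $\Hom(E,\kk(x)[j])\ne0$ is $-a_{x}(E)$. The least $j$
with $\Hom(\kk(x),E[j])\ne0$ is $b_{x}(E)+1$.
\item Let $j_{0}$ be the least integer with $\cH^{j_{0}}(E)_{x}\ne0$. Then
$b_{x}(E)=j_{0}$ if this stalk is torsion free, and $b_{x}(E)=j_{0}-1$
otherwise. In particular, $b_{x}(E)\le a_{x}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All groups in question can be computed over $\cO_{C,x}$. The first claim of (1)
is Nakayama's lemma. The second follows from it, because
$\Hom(\kk(x),E[j])\cong\Hom(E^{\dagger},\kk(x)[j-1])$.

For (2), put $M=\cH^{j_{0}}(E)_{x}$. The group $\Hom(\kk(x),E[j])$ vanishes for
$j<j_{0}$, equals $\Hom(\kk(x),M)$ for $j=j_{0}$, and contains
$\Ext^{1}(\kk(x),M)$ for $j=j_{0}+1$. The module $M$ has depth one if it is
torsion free, and depth zero otherwise. Now apply (1).
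\end{proof}

Let $X,N\in\Db(C)$ and $P=X\otimes^{\boldsymbol{L}}N^{\dagger}$. This complex
is bounded above and has coherent cohomology. Adjunction and Grothendieck
duality \cite{Ha} give
\begin{equation}\label{eq:duality}
\Hom(X,N[q])\cong\Hom(P,\omega[q])\cong H^{1-q}(C,P)^{*}.
\end{equation}
Neither $X$ nor $N$ has to be perfect here. Since $C$ has dimension one, the
hypercohomology spectral sequences have only two columns. They yield a
surjection and an injection
\begin{equation}\label{eq:edge}
\begin{aligned}
H^{j}(C,P)&\twoheadrightarrow H^{0}(\cH^{j}(P)),\\
H^{1}(\cExt^{0}(X,N))&\hookrightarrow\Hom(X,N[1]).
\end{aligned}
\end{equation}
Finally, let $y\in\Supp X\cap\Supp N$, and put $a=a_{y}(X)$ and
$a'=a_{y}(N^{\dagger})$. Right exactness of the tensor product and Nakayama's
lemma show that $\cH^{j}(P)_{y}=0$ for $j>a+a'$ and that
\begin{equation}\label{eq:top}
\cH^{a+a'}(P)_{y}\cong\cH^{a}(X)_{y}\otimes\cH^{a'}(N^{\dagger})_{y}\ne0.
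\end{equation}

\begin{theorem}\label{thm:points}
Suppose that no component of $C$ is isomorphic to $\PP^{1}$. Let $x\in C$ be
any closed point and
\[
X\longrightarrow\kk(x)\longrightarrow X'\xrightarrow{\ +\ }
\]
a distinguished triangle in $\Db(C)$ with $\Hom(X,X'[j])=0$ for all $j\le0$.
Then $X=0$ or $X'=0$.
\end{theorem}

\begin{proof}
Assume that both are non-zero. Put $N=X'[-1]$ and
$P=X\otimes^{\boldsymbol{L}}N^{\dagger}$. The triangle provides a morphism
$\iota\colon N\to X$ which is an isomorphism away from $x$. By assumption,
$\Hom(X,N[q])=0$ for $q\le1$. From \eqref{eq:duality} and \eqref{eq:edge} we
see that $\cH^{j}(P)$ has no non-zero global section if $j\ge0$. Hence
\begin{equation}\label{eq:tf}
\cH^{j}(P)\text{ is torsion free for all }j\ge0.
\end{equation}
The injection in \eqref{eq:edge} gives
\begin{equation}\label{eq:h1}
H^{1}(\cExt^{0}(X,N))=0.
\end{equation}

\emph{Case 1: $X$ is supported at $x$.} Then so are $N$ and $P$. By
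\eqref{eq:tf}, $\cH^{j}(P)=0$ for $j\ge0$, and \eqref{eq:top} gives
$a_{x}(X)<b_{x}(N)$. By Lemma \ref{lem:ab}\,(2), $b_{x}(N)$ is the lowest
degree in which $X'$ has cohomology. So all connecting maps
$\cH^{j}(X')\to\cH^{j+1}(X)$ vanish. The lengths of the cohomology sheaves of
$X$ and $X'$ therefore add up to the length of $\kk(x)$, which is one. This is
impossible.

\emph{Case 2: $\Supp X$ contains a closed point $y\ne x$.} As $X$ and $N$ are
isomorphic near $y$, we have
\[
a_{y}(X)+a_{y}(N^{\dagger})=a_{y}(X)-b_{y}(X)\ge0.
\]
So the largest integer $m$ with $\cH^{m}(P)\ne0$ satisfies $m\ge0$. By
\eqref{eq:top}, there are integers $a,a'$ with $a+a'=m$ such that the sheaves
\[
F=\cH^{a}(X),\qquad F'=\cH^{a'}(N^{\dagger})
\]
have non-zero tensor product. Let $Y=\Supp F\cap\Supp F'$, with its reduced
structure.

At every closed point $z\in Y$ we have $a\le a_{z}(X)$ and
$a'\le a_{z}(N^{\dagger})$. By \eqref{eq:top} and the maximality of $m$, both
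are equalities, and $(F\otimes F')_{z}\cong\cH^{m}(P)_{z}$. Now \eqref{eq:tf}
shows that $F\otimes F'$ is torsion free. In particular, its support $Y$ is a
non-empty union of components of $C$.

Put $G=F_{Y}$ and $G'=F'_{Y}$. These are torsion free sheaves with support $Y$.
The surjection $F\otimes F'\to G\otimes G'$ is bijective at all generic points
of $C$. Its kernel is thus torsion, hence zero. So $G\otimes G'$ is torsion
free.

Consider the morphisms of sheaves
\begin{align*}
\cExt^{0}(X,N)&\to\cEnd(F),& g&\mapsto\cH^{a}(\iota\circ g),\\
\cExt^{0}(X,N)&\to\cEnd(F'),& g&\mapsto\cH^{a'}\bigl((g\circ\iota)^{\dagger}\bigr).
\end{align*}
At a generic point of $C$, the morphism $\iota$ is invertible and the local
ring is a field, over which every complex is the sum of its shifted
cohomologies. So both morphisms are generically surjective. The same holds for
the natural maps $\cEnd(F)\to\cEnd(G)$ and $\cEnd(F')\to\cEnd(G')$. From
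\eqref{eq:h1} and \eqref{eq:generic} we obtain
\[
H^{1}(\cEnd(G))=H^{1}(\cEnd(G'))=0.
\]
By Proposition \ref{prop:rational}, some component of $Y$ is isomorphic to
$\PP^{1}$. This contradicts the hypothesis on $C$.
\end{proof}

Recall from \cite{HRS} that a torsion pair $(\mathsf{T},\mathsf{F})$ in
$\Coh(C)$ defines a bounded $t$-structure. Its heart, the \emph{tilt} of
$\Coh(C)$, consists of the complexes $E$ with $\cH^{0}(E)\in\mathsf{T}$,
$\cH^{-1}(E)\in\mathsf{F}$ and no other cohomology. Conversely, the heart of a
bounded $t$-structure is such a tilt if its objects have cohomology only in
degrees $-1$ and $0$, see \cite[Lemma~1.1.2]{Po}.

\begin{theorem}\label{thm:tstr}
Let $C$ be an integral curve of positive arithmetic genus. Up to a shift, the
heart of every bounded $t$-structure on $\Db(C)$ is the tilt of $\Coh(C)$ at a
torsion pair.
\end{theorem}

\begin{proof}
Let $\mathsf{A}$ be the heart. By Theorem \ref{thm:points}, all truncation
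triangles of $\kk(x)$ are trivial. So for each closed point $x$ there is an
integer $p(x)$ with $\kk(x)[-p(x)]\in\mathsf{A}$. There are no morphisms of
negative degree between objects of $\mathsf{A}$. Hence Lemma \ref{lem:ab} gives
\begin{equation}\label{eq:perv}
a_{x}(E)\le p(x)\le b_{x}(E)+1\qquad(E\in\mathsf{A},\ x\in\Supp E).
\end{equation}
Because the $t$-structure is bounded, some object of $\mathsf{A}$ has a
cohomology sheaf of positive rank. After shifting $\mathsf{A}$ we may assume
that this sheaf sits in degree zero. Then \eqref{eq:perv} shows
$p(x)\in\{0,1\}$ for all $x$.

If $p$ is identically zero, \eqref{eq:perv} and Lemma \ref{lem:ab}\,(2) show
that the objects of $\mathsf{A}$ have cohomology only in degrees $-1$ and $0$.

Suppose that $p(x_{0})=1$ for some $x_{0}$, and let $E\in\mathsf{A}$. By
\eqref{eq:perv}, $E$ has cohomology only in degrees $-1$, $0$ and $1$.
Moreover, $\cH^{-1}(E)$ is torsion free and has zero stalk at $x_{0}$. As $C$
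is integral, $\cH^{-1}(E)=0$. So the objects of $\mathsf{A}[1]$ have cohomology
only in degrees $-1$ and $0$.
\end{proof}

\section{Description of the space of stability conditions}\label{sec:stab}

We first describe the geometric stability conditions on an arbitrary connected
curve. Then we show that a smooth rational component gives rise to a
non-geometric one. Theorem \ref{thm:points} completes the classification.

For $z=(z_{1},\dots,z_{n})\in\HH^{n}$, the homomorphism
\[
Z_{z}=-\chi+\sum_{i}z_{i}r_{i}
\]
is a stability function on $\Coh(C)$. By Lemma \ref{lem:HN} it defines a
stability condition $\sigma_{z}$, for which all $\kk(x)$ are stable of phase
one. Every sheaf $F$ satisfies
\[
0\le r_{i}(F)\le\frac{|Z_{z}(F)|}{\Im z_{i}},\qquad
|\chi(F)|\le|Z_{z}(F)|+\sum_{i}|z_{i}|\,r_{i}(F).
\]
So $\sigma_{z}$ has the support property. The proof of the next statement
follows the method of \cite[Lemma~10.1]{BrK3}.

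\begin{proposition}\label{prop:geometric}
If all skyscraper sheaves are stable for $\sigma\in\Stab(C)$, then
$\sigma=\lambda\cdot\sigma_{z}$ for a unique pair
$(\lambda,z)\in\CC\times\HH^{n}$.
\end{proposition}

\begin{proof}
Let $\varphi(x)$ be the phase of $\kk(x)$. If $E$ is semi-stable of phase
$\psi$ and $x\in\Supp E$, Lemma \ref{lem:ab}\,(1) gives
\begin{equation}\label{eq:phases}
a_{x}(E)\le\varphi(x)-\psi\le b_{x}(E)+1.
\end{equation}
If $E$ is stable and not a shift of $\kk(x)$, both inequalities are strict,
because a non-zero morphism between stable objects of equal phase is an
isomorphism.

Fix $i$. Some Harder--Narasimhan factor $E$ of $\cO_{C_{i}}$ has a cohomology
sheaf $\cH^{j}(E)$ of positive rank on $C_{i}$. Then
$b_{x}(E)\le j\le a_{x}(E)$ for all $x\in C_{i}$. By \eqref{eq:phases}, the
numbers $\varphi(x)$ with $x\in C_{i}$ lie in an interval of length one. They
are congruent modulo $2$, because all $\kk(x)$ have the same class in
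$\Lambda$. So $\varphi$ is constant on each component, and hence on the
connected curve $C$. After acting by a uniquely determined element of $\CC$, we
have $\varphi(x)=1$ and $Z(\kk(x))=-1$ for all $x$.

Let $E$ be stable of phase $\psi\in(0,1]$ and not a skyscraper sheaf. For all
$x\in\Supp E$ we have
\[
b_{x}(E)\le a_{x}(E)<1-\psi<b_{x}(E)+1.
\]
This forces $a_{x}(E)=b_{x}(E)=0$ and $\psi<1$. By Lemma \ref{lem:ab}\,(2), $E$
is a torsion free sheaf. It follows that $\sP(1)$ is the category of torsion
sheaves and that $\sP(0,1]\subset\Coh(C)$. An inclusion between hearts of
bounded $t$-structures is an equality, so $\sP(0,1]=\Coh(C)$.

Write $Z=-\chi+\sum z_{i}r_{i}$ with $z_{i}\in\CC$. The sheaf $\cO_{C_{i}}$
lies in $\sP(0,1]$ but not in $\sP(1)$, so
$\Im z_{i}=\Im Z(\cO_{C_{i}})>0$. Thus $\sigma$ and $\sigma_{z}$ have the same
heart and the same central charge, and they coincide.
\end{proof}

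Tilts along a smooth rational curve are well known from $\PP^{1}$ itself
\cite{Ok} and from surfaces \cite{BrK3,TX}; see \cite{Ka} for Kodaira curves.
We check that the construction works for arbitrary singularities.

\begin{proposition}\label{prop:nongeometric}
Suppose that $\Gamma=C_{1}$ is isomorphic to $\PP^{1}$. Then there is a
stability condition with the support property for which no $\kk(x)$ with
$x\in\Gamma$ is stable.
\end{proposition}

\begin{proof}
Let $\mathsf{F}$ be the category of sheaves which are supported on $\Gamma$ and
have no non-zero global section. These are the direct sums of line bundles
$\cO_{\Gamma}(d)$ with $d<0$. The category $\mathsf{F}$ is closed under
subsheaves and extensions. Every sheaf $E$ has a largest quotient in
$\mathsf{F}$, namely the negative part of the vector bundle $E_{\Gamma}$. Hence
$\mathsf{F}$ is part of a torsion pair $(\mathsf{T},\mathsf{F})$, where
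$E\in\mathsf{T}$ if and only if $E_{\Gamma}$ has no summand of negative degree.
Let $\mathsf{B}$ be the tilt and
\[
Z=-\chi+\tfrac12r_{1}+\ii\,(r_{2}+\dots+r_{n}).
\]

\emph{Stability function.} Clearly $\Im Z\ge0$ on $\mathsf{B}$. Let
$\mathsf{B}_{0}$ consist of the objects with $\Im Z=0$, that is, those
supported on $\Gamma$. If $T\in\mathsf{T}$ is supported on $\Gamma$, then
$\chi(T)\ge r_{1}(T)$, and $\chi(T)>0$ unless $T=0$. If $F\in\mathsf{F}$, then
$Z(F)\ge\frac12r_{1}(F)$. So every non-zero $E\in\mathsf{B}_{0}$ satisfies
\begin{equation}\label{eq:B0}
Z(E)\le-\tfrac12\max\{1,|r_{1}(E)|\}.
\end{equation}

\emph{The heart is Noetherian.} Let $K_{1}\subset K_{2}\subset\cdots\subset E$
be a chain in $\mathsf{B}$. The integers $\Im Z(K_{j})$ are eventually
constant. After dividing by one member of the chain, we may assume that all
$K_{j}$ lie in $\mathsf{B}_{0}$. Let $I_{j}$ be the image of
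$\cH^{0}(K_{j})\to\cH^{0}(E)$. The long exact cohomology sequence gives
\begin{align*}
Z(K_{j})&=Z(I_{j})+Z(\cH^{-1}(E/K_{j}))-Z(\cH^{-1}(E))\\
&\ge-h^{0}(\cH^{0}(E))-Z(\cH^{-1}(E)).
\end{align*}
By \eqref{eq:B0}, $Z(K_{j})$ drops by at least $\frac12$ at each proper
inclusion. So the chain is stationary. Lemma \ref{lem:HN} now yields a
stability condition with heart $\mathsf{B}$ and $\sP(1)=\mathsf{B}_{0}$.

\emph{Support property.} On $\mathsf{B}$ we have $0\le r_{j}\le\Im Z$ for
$j\ge2$, and $\chi=\frac12r_{1}-\Re Z$. It is therefore enough to bound
$|r_{1}(E)|$ by a fixed multiple of $|Z(E)|$ for semi-stable $E\in\mathsf{B}$.
In phase one, this is \eqref{eq:B0}.

Let $E$ have phase less than one. Then $n\ge2$, and $E$ receives no non-zero
morphism from $\mathsf{B}_{0}$. This category contains $\cH^{-1}(E)[1]$, all
$\kk(x)$ and $\cO_{\Gamma}$. So $E$ is a torsion free sheaf in $\mathsf{T}$
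with $\Hom(\cO_{\Gamma},E)=0$. Put $C'=C_{2}\cup\dots\cup C_{n}$ and
$K=\ker(E\to E_{C'})$. Then $K$ is a vector bundle on $\Gamma$ without
sections, so $\chi(K)\le0$. On the other hand, $\chi(E_{\Gamma})\ge r_{1}(E)$.
The map $K\to E_{\Gamma}$ is injective and generically bijective. Its cokernel
$W$ thus has finite length at least $r_{1}(E)$.

The sheaf $W$ is an $\cO_{\Gamma}$-module and a quotient of $E_{C'}$. For each
$s\in\Gamma\cap C'$, fix $f_{s}\in\cO_{C,s}$ which vanishes on $\Gamma$ and on
no other component through $s$. Since $E_{C'}$ is torsion free,
\[
\dim W_{s}\le\dim\,(E_{C'})_{s}/f_{s}(E_{C'})_{s}
=\sum_{j\ge2,\ s\in C_{j}}r_{j}(E)\dim\cO_{C_{j},s}/(f_{s}).
\]
Summing over $s$ gives $r_{1}(E)\le c\,\Im Z(E)$, with $c$ independent of $E$.

\emph{Skyscraper sheaves.} For $x\in\Gamma$ there is an exact sequence
\[
0\to\cO_{\Gamma}\to\kk(x)\to\cO_{\Gamma}(-1)[1]\to0
\]
in $\sP(1)$. So $\kk(x)$ is not stable.
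\end{proof}

\begin{theorem}\label{thm:main}
For a connected reduced projective curve $C$ with $n$ irreducible components,
the following are equivalent:
\begin{enumerate}
\item no component of $C$ is isomorphic to $\PP^{1}$;
\item every $\sigma\in\Stab(C)$ is geometric;
\item every $\sigma\in\Stab(C)$ with the support property is geometric.
\end{enumerate}
If these conditions hold, then every $\sigma\in\Stab(C)$ has the support
property, and
\[
\CC\times\HH^{n}\longrightarrow\Stab(C),\qquad
(\lambda,z)\longmapsto\lambda\cdot\sigma_{z},
\]
is an isomorphism of complex manifolds. In particular, $\Stab(C)$ is connected
and contractible.
\end{theorem}

\begin{proof}
It is clear that (2) implies (3), and (3) implies (1) by Proposition
\ref{prop:nongeometric}.

Assume (1), and let $\sigma\in\Stab(C)$ and $x\in C$. If $\kk(x)$ were not
semi-stable, its first Harder--Narasimhan factor $X$ would give a triangle
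contradicting Theorem \ref{thm:points}. So $\kk(x)\in\sP(\varphi)$ for some
$\varphi$.

Let $J$ be a simple subobject of $\kk(x)$ in $\sP(\varphi)$. Let
$X\subset\kk(x)$ be the largest subobject all of whose composition factors are
isomorphic to $J$, and put $X'=\kk(x)/X$. Then $\Hom(X,X')=0$ by maximality,
and $\Hom(X,X'[j])=0$ for $j<0$ because both objects lie in $\sP(\varphi)$.
Theorem \ref{thm:points} gives $X'=0$. Hence $J$ is also a quotient of
$\kk(x)$. The composition $\kk(x)\to J\to\kk(x)$ is non-zero, so it is
invertible, and $\kk(x)\cong J$ is stable.

By Proposition \ref{prop:geometric}, the map in the statement is bijective.
This proves (2) and the support property.

Let $g$ be the inverse bijection. It is continuous, because the central charge
and the phase of $\kk(x)$ depend continuously on $\sigma$. The map
$(\lambda,z)\mapsto e^{-\ii\pi\lambda}Z_{z}$ is a local biholomorphism from
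$\CC\times\HH^{n}$ to $\Hom(\Lambda,\CC)$. Its composition with $g$ is the
local homeomorphism $\sigma\mapsto Z$ which defines the complex structure of
$\Stab(C)$. So $g$ is a bijective local biholomorphism.
\end{proof}

\begin{corollary}\label{cor:integral}
If $C$ is an integral projective curve of positive arithmetic genus, then
$\widetilde{\GL}{}^{+}(2,\RR)$ acts freely and transitively on $\Stab(C)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies with $n=1$. The $\RR$-linear map of $\CC$ which
fixes $1$ and sends $\ii$ to $z$ preserves $\HH$. It has a lift which carries
$\sigma_{\ii}$ to $\sigma_{z}$, so the action is transitive. Since
$Z_{\ii}\colon\Lambda\otimes\RR\to\CC$ is bijective, an element which fixes
$\sigma_{\ii}$ lies over the identity matrix. It acts as an even shift and
preserves the phase of $\kk(x)$, so it is trivial.
\end{proof}

\begin{example}
For smooth curves, condition (1) of Theorem \ref{thm:main} is equivalent to
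nefness of $\omega$, and also to finiteness of the Albanese morphism. Neither
description carries over to singular curves.

Let $C$ be the union of four general lines in $\PP^{2}$. This is a stable curve
of genus three, so $\omega$ is ample. By Proposition \ref{prop:nongeometric},
it carries non-geometric stability conditions.

Now let $C$ be an irreducible rational plane quartic. The Albanese variety of
its normalisation is a point, and its generalised Jacobian is affine.
Nevertheless, Corollary \ref{cor:integral} shows that it has the same stability
manifold as a smooth quartic.
\end{example}

\begin{remark}
Two questions are left open. The first is whether $\Stab(C)$ is connected and
contractible for all reduced curves, including those with smooth rational
components. The second concerns non-reduced curves. Our proof uses reducedness
in Section \ref{sec:sheaves}, and again in Theorem \ref{thm:points}, where
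complexes have to split at the generic points.
\end{remark}

\end{document}
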